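# Convexity of the exercise boundary of the American put with dividends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exercise boundary of the American put in the Black–Scholes model is strictly convex, and even strictly log-convex, whenever the dividend yield $q$ does not exceed the interest rate $r$. For $q>r$ we prove that convexity is restored once $(q-r)^2\ge4\sigma^2q$, and that this condition is sharp up to an absolute constant when $q\le 2r$. The proof counts sign changes against explicit solutions; two of its steps parallel Peskir's treatment of the Stroock–Williams boundary condition.

## 1. Introduction

Fix $r,\sigma,K>0$ and $q\ge0$. Let $B$ be a standard Brownian motion and $S_\rho=S\exp((r-q-\sigma^2/2)\rho+\sigma B_\rho)$. The American put with time to maturity $T$ has price
$$P(T,S)=\sup_{\theta\le T}\mathsf E\big[e^{-r\theta}(K-S_\theta)^+\big],$$
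where $\theta$ ranges over stopping times. Immediate exercise is optimal exactly when $S\le S_*(T)$. The curve $S_*$ is the exercise boundary, and $S_*(0):=S_*(0+)=K\min(1,r/q)$.

### Previous results

- For $q=0$, convexity of $S_*$ was proved by Ekström [8] and by Chen, Chadam, Jiang and Zheng [4], building on the level-curve method of Friedman and Jensen [9].
- Chen, Cheng and Chadam [5] proved that convexity fails when $q$ is slightly larger than $r$.
- Numerical work indicates convexity for $0<q\le r$, but this has remained open. The best partial result I know is in a preprint of Liu [12], which treats $q+\sigma^2/2\le r$ and lists the rest of the range $0<q<r$ as an open problem. Liu's condition covers no positive dividend when $\sigma^2\ge2r$. We do not use that result.
- Numerical evidence also suggests that convexity returns when $q$ is sufficiently larger than $r$ [6, 17]. I know of no proof of global convexity for any $q>r$.

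### New results

For $q>r$ put
$$\Lambda=\frac{(q-r)^2}{\sigma^2q}.$$

**Theorem.**

**(a)** *If $0\le q\le r$, then $(\log S_*)''(T)>0$ for every $T>0$. In particular $S_*''(T)>0$.*

**(b)** *The same holds if $q>r$ and $\Lambda\ge4$.*

**(c)** *There is an absolute constant $c_0>0$ such that $S_*$ is not convex if $r<q\le2r$ and $\Lambda\le c_0$.*

Part (a) settles the convexity problem for $q\le r$, including the endpoint $q=r$. Part (b) proves the numerically observed return of convexity. Part (c) is a uniform version of the result of [5]. Together, (b) and (c) show that for fixed $r$ and small $\sigma$, the window of non-convexity above $q=r$ has width of exact order $\sigma\sqrt r$. We do not determine the exact threshold.

By put–call symmetry [7], the call boundary with parameters $(r,q)$ equals $K^2$ divided by the put boundary with parameters $(q,r)$. So the call boundary is strictly log-concave whenever $q>0$ and $0\le r\le q$.

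### Method

Stroock and Williams [16] studied the heat equation with the boundary condition $u_t=\nu u_x$, for which the minimum principle can fail. Peskir [14] observed that, whatever the sign of $\nu$, the equation turns this into a Robin condition for $u_x$. He then handled the Robin condition with a reflecting Brownian motion, realised through a running maximum and weighted by an exponential of its local time.

Both steps have counterparts here. The time derivative $w$ of the put price satisfies a Stroock–Williams condition on the free boundary. In the frame of a tangent line, $\nu$ is the relative velocity of the boundary. Repeated differentiation along the boundary, whose first step gives Peskir's Robin condition, shows that, at an inflection point, $w$ agrees to fourth order with an explicit solution whose boundary is the tangent line. After a small perturbation, the difference of the two solutions takes the signs $+,-,+$ just before the inflection time.

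A martingale argument excludes this pattern. When $q\le r$, it works because $w$ starts from a single point mass. When $q>r$, we screen off the strike by a Robin inequality and use Peskir's weighted reflecting process. Counting sign changes against explicit solutions, and expanding in heat polynomials, are ideas from Sturmian theory [1, 10].

Part (a) needs only Sections 2 and 3, Lemma 4(A), and Steps 1–3 of Section 6.

## 2. Preliminaries

Put
$$k=\frac{2r}{\sigma^2},\quad \ell=\frac{2q}{\sigma^2},\quad b=k-\ell-1,\quad \kappa=\min\Big(\frac qr,1\Big),\quad \varepsilon=\log\frac K{S_*(0)}.$$
Thus $\varepsilon=0$ if $q\le r$, and $\varepsilon=\log(q/r)$ otherwise. We use the variables
$$t=\frac{\sigma^2T}2,\quad x=\log\frac S{S_*(0)},\quad p(t,x)=\frac{P(T,S)}{kK},\quad s(t)=\log\frac{S_*(T)}{S_*(0)}.$$
The log-price becomes $Y_\rho=x+b\rho+\sqrt2B_\rho$, discounted at rate $k$. Its generator and kernel are
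$$L=\partial_x^2+b\partial_x-k,\qquad G(t,x,y)=(4\pi t)^{-1/2}e^{-kt-(x+bt-y)^2/4t}.$$
The payoff is $g=g_0^+$, where
$$g_0(x)=\frac{1-e^{x-\varepsilon}}k,\qquad Lg_0=-h,\qquad h(x)=1-\kappa e^x .$$

We use the following known facts. See [7, 11, 13] for the basic theory, and [3, 5, 6] for smoothness of the boundary; see also [2].

**(K1)** The function $s$ is continuous, bounded and strictly decreasing on $[0,\infty)$, with $s(0)=0$. It is $C^\infty$ on $(0,\infty)$.

**(K2)** The function $p$ is continuous and nondecreasing in $t$. One has $p>g$ exactly on $\mathcal C=\{t>0,\ x>s(t)\}$, and $p_t=Lp$ there. On $x=s(t)$, $t>0$, one has $p=g_0$ and $p_x=g_0'$.

**(K3)** The early exercise premium formula holds:
$$p(t,x)=\int_{\mathbb R} G(t,x,y)g(y)\,dy+\int_0^t\!\int_{-\infty}^{s(t-\rho)}G(\rho,x,y)h(y)\,dy\,d\rho .$$

By (K1), (K2) and boundary Schauder estimates, $p|_{\mathcal C}$ is smooth up to $x=s(t)$ for $t>0$. Set $u=p-g_0$ and $w=u_t=p_t$. Dynkin's formula gives
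$$u(t,x)=\sup_{\theta\le t}\mathsf E\Big[-\int_0^\theta e^{-k\rho}h(Y_\rho)\,d\rho+e^{-k\theta}(g-g_0)(Y_\theta)\Big].\tag{1}$$

**Lemma 1.** *(i) We have $w_t=Lw$ in $\mathcal C$. For $t>0$ we have $s'(t)<0$ and*
$$w=0,\qquad w_x=-s'(t)\,h(s(t))\qquad\text{at }x=s(t).\tag2$$

*(ii) Let*
$$\mu(dy)=k^{-1}\delta_\varepsilon(dy)+(e^y-1)1_{(0,\varepsilon)}(y)\,dy,\qquad \bar w(t,x)=\int G(t,x,y)\,\mu(dy).$$
*Then $0\le w\le\bar w$ in $\mathcal C$. For each $\eta>0$, $\bar w-w\to0$ as $t\downarrow0$, uniformly in $x\ge\eta$.*

*Proof.* (i) In $\mathcal C$ we have $u_t=Lu-h$, so $w_t=Lw$. On the boundary $u=u_x=0$. Differentiating $u=0$ along the boundary gives $w=0$, and the equation then gives $u_{xx}=h$ there. Differentiating $u_x=0$ gives the second identity in (2).

By (K2), $w\ge0$. If $w$ vanished at a point of $\mathcal C$, the strong maximum principle would make it vanish in $\mathcal C$ at all earlier times. Then $p=0$ for $x>\varepsilon$ at those times, which is false. So $w>0$, and Hopf's lemma with (2) gives $s'<0$.

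(ii) Write (K3) as $p=\bar p-R$, where $\bar p$ is obtained by replacing $s$ with $0$, and
$$R(t,x)=\int_{s(t)}^0h(y)\int_0^{t-s^{-1}(y)}G(\rho,x,y)\,d\rho\,dy .$$
As distributions, $Lg+h1_{(-\infty,0)}=\mu$. Hence $\bar p_t=\bar w$. Since $R$ is nondecreasing in $t$, we get $w\le\bar w$. For $x\ge\eta$,
$$R_t=\int_{s(t)}^0h(y)\,G(t-s^{-1}(y),x,y)\,dy,$$
which tends to $0$ uniformly as $t\downarrow0$. ∎

When $q>r$ we put
$$X=\varepsilon/2,\qquad \gamma=-b=1+\ell-k.$$
Lemma 1(ii) has two consequences.

- If $q\le r$, then $\mu=\delta_0/k$. So $w(t,x)\to0$ as $t\downarrow0$, uniformly outside any neighbourhood of $x=0$.
- If $q>r$, then $w$ extends continuously to $\{t\ge0,\ s(t)\le x\le X\}$, with $w(0,x)=e^x-1$. At the corner $(0,0)$ this follows from $0\le w\le\bar w$.

**Lemma 2.** *For every $C>0$ we have $s(t)<-Ct$ for all small $t>0$.*

*Proof.* Start $Y$ at $x=-Ct$. If $q\le r$, then
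$$p(t,x)\ge e^{-kt}\,\mathsf E g(Y_t)\sim k^{-1}\sqrt{t/\pi},$$
while $g(x)\le Ct/k$.

If $q>r$, then $-h(y)=e^y-1\ge y$. In (1) take $\theta=t\wedge\inf\{\rho:B_\rho=-\sqrt t\}$. Since
$$\mathsf E\int_0^\theta B_\rho\, d\rho=-\mathsf E[(t-\theta)B_\theta]=\sqrt t\;\mathsf E(t-\theta),$$
Brownian scaling gives $u(t,x)\ge c_1t^{3/2}-O(t^2)$ with $c_1>0$.

In both cases $p(t,x)>g(x)$ for small $t$. ∎

## 3. Derivatives on a moving boundary

**Lemma 3.** *Let $d$ be smooth near $0$, with $d(0)=d'(0)=d''(0)=0$. Near the origin, let $W$ solve $W_\tau=W_{yy}$ in $\{y>d(\tau)\}$ and be smooth up to the boundary. Suppose that $W=0$ and $W_y=J(\tau)$ on $y=d(\tau)$. Then*
$$\big(\partial_y^jW(0,0)\big)_{j=0}^5=\big(0,\ J(0),\ 0,\ J'(0),\ 0,\ J''(0)\big).$$

*Proof.* Put $\nu=-d'$ and $W_j(\tau)=\partial_y^jW(\tau,d(\tau))$. Differentiating $W_0=0$ gives the Stroock–Williams condition $W_\tau=\nu W_y$. The equation turns it into the Robin condition $W_2=\nu W_1$ for $W_y$. The same computation applied to $\partial_y^jW$ gives
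$$W_{j+2}=W_j'+\nu W_{j+1}.$$
Therefore
$$W_2=\nu J,\quad W_3=J'+\nu^2J,\quad W_4=(\nu J)'+\nu W_3,\quad W_5=J''+(\nu^2J)'+\nu W_4 .$$
Now use $\nu(0)=\nu'(0)=0$. ∎

## 4. A forbidden sign pattern

A function *has the pattern* $(+,-,+)$ on an interval if it takes these strict signs at three increasing points of the interval.

**Lemma 4.** *Let $\phi$ be a smooth solution of $\phi_t=L\phi$ on $[0,t_0]\times\mathbb R$, of at most exponential growth in $x$. Suppose $\phi\ge0$ for $x\ge s(t)$, and put $z=w-\phi$. Let $0<t\le t_0$.*

**(A)** *If $q\le r$, then $z(t,\cdot)$ does not have the pattern $(+,-,+)$ on $(s(t),\infty)$.*

**(B)** *Let $q>r$. Suppose that $z_x\le\gamma z$ on $(0,t_0]\times\{X\}$, and that $z(0,\cdot)$ does not have the pattern $(+,-,+)$ on $[0,X]$. Then $z(t,\cdot)$ does not have it on $(s(t),X)$.*

*Proof.* Note that $-\phi\le z\le w$, and that $z\le0$ on the free boundary. Suppose the pattern occurs at $x_1<x_2<x_3$. From each $(t,x_i)$ we construct a continuous path, running backwards in time, on which $z$ keeps its strict sign. Paths of opposite signs cannot meet, so they keep their order.

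(A) The process $M_\rho=e^{-k\rho}z(t-\rho,Y_\rho)$ is a local martingale while $(t-\rho,Y_\rho)\in\mathcal C$.

Let $i\in\{1,3\}$ and $0<\eta<t$. Start at $x_i$, and stop when $z$ vanishes or $\rho=t-\eta$. The free boundary cannot be reached earlier. The stopped process is bounded, since $0\le z\le\bar w$ along it. Hence its final value is at least $z(t,x_i)$ with positive probability. This gives a path in $\mathcal C\cap\{z>0\}$ from $(t,x_i)$ to a point $(\eta,y_i^\eta)$ with
$$w(\eta,y_i^\eta)\ge z(t,x_i)>0.$$
By Lemma 1(ii), $y_i^\eta\to0$ as $\eta\downarrow0$.

Now start at $x_2$. Stop when $z$ vanishes, the free boundary is reached, or $\rho=t$. The stopped process is dominated by the integrable variable $\sup_{\rho\le t}|\phi(t-\rho,Y_\rho)|$. It therefore has a final value with mean $z(t,x_2)<0$. Also $Y_t\ne0$ almost surely. So there is a sample path with $Y_t\neq0$ on which $z<0$ until it reaches the free boundary or time $0$.

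For every $\eta$, this path is trapped between the two positive paths down to time $\eta$. Hence it does not reach the free boundary at a positive time, and $y_1^\eta<Y_{t-\eta}<y_3^\eta$. Letting $\eta\downarrow0$ gives $Y_t=0$, a contradiction.

(B) Here $z$ is continuous on the compact set $\{0\le t'\le t_0,\ s(t')\le x\le X\}$. As in [14], reflect $Y$ at $X$ by setting
$$A_\rho=\Big(\max_{[0,\rho]}Y-X\Big)^+,\qquad \hat Y=Y-A,$$
and consider
$$\hat M_\rho=e^{-k\rho+\gamma A_\rho}\,z(t-\rho,\hat Y_\rho).$$
By Itô's formula, its finite-variation part has differential
$$e^{-k\rho+\gamma A_\rho}(\gamma z-z_x)(t-\rho,X)\,dA_\rho\ge0.$$
Start at $x_1$ or $x_3$, and stop when $z$ vanishes or $\rho=t$. Since $\mathsf Ee^{\gamma A_t}<\infty$, the stopped process is a submartingale. Its final value is therefore positive with positive probability. This gives paths in $\{z>0\}$ from $(t,x_1)$ and $(t,x_3)$ down to and including time $0$.

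From $x_2$, run $M$ until $z$ vanishes, a lateral boundary is reached, or $\rho=t$. This is a bounded martingale, so on some sample path $z<0$ throughout, including the endpoint. That path is trapped between the two positive paths, so it ends at time $0$. The three endpoints give the pattern $(+,-,+)$ for $z(0,\cdot)$, a contradiction. ∎

## 5. A Robin inequality for large dividends

**Lemma 5.** *If $q>r$ and $\Lambda\ge4$, then $w_x(t,X)\le\gamma w(t,X)$ for all $t>0$.*

*Proof.* Put $n=\ell-k$ and $m=\gamma/2=(n+1)/2$. We have $n(1-r/q)=2\Lambda\ge8$ and $1-r/q\le\min(1,\varepsilon)$. Hence
$$n\varepsilon\ge8,\qquad m\ge1,\qquad m-2/\varepsilon\ge2/\varepsilon.\tag3$$
The function $V=e^{-mx+(m^2+k)t}w$ solves $V_t=V_{xx}$ for $x>0$. We must show that $V_x\le mV$ at $x=X$.

*Decomposition.* Let $F(y)=e^{-my}(e^y-1)$, and let
$$D(t,x,y)=(4\pi t)^{-1/2}e^{-(x-y)^2/4t}\,(1-e^{-xy/t})$$
be the Dirichlet heat kernel of the half-line. Then $V=V_1+V_2+V_3$, with nonnegative terms
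$$V_1=\int_0^t\frac{x\,e^{-x^2/4(t-\rho)}}{\sqrt{4\pi}\,(t-\rho)^{3/2}}V(\rho,0)\,d\rho,$$
$$V_2=\int_0^\varepsilon D(t,x,y)F(y)\,dy,\qquad V_3=\frac{F(\varepsilon)}nD(t,x,\varepsilon).$$
Indeed, $F(\varepsilon)/n=e^{-m\varepsilon}/k$, so $V_2+V_3$ is the Dirichlet solution with initial measure $e^{-my}\mu(dy)$. By Lemma 1(ii), $V-V_2-V_3$ is bounded on bounded time intervals and has zero initial values. Its boundary values are $V(t,0)$, so by uniqueness it equals $V_1$.

*Derivatives.* Let $\mathcal D=\partial_x-1/x$. Clearly $\mathcal DV_1\le0$. Put $\xi=xy/2t$ and $\tilde D=(\coth\xi-1/\xi)D$, so that $0\le\tilde D\le D$. Differentiating $D=(\pi t)^{-1/2}e^{-(x^2+y^2)/4t}\sinh\xi$ gives
$$\mathcal DD=\frac{y\tilde D-xD}{2t}=-\frac1y\,\partial_y(y\tilde D).\tag4$$
Since $m\ge1$, the function $F(y)/y=\int_0^1e^{(a-m)y}da$ is decreasing. The last expression in (4) and an integration by parts give
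$$\mathcal DV_2=-F(\varepsilon)\tilde D(t,x,\varepsilon)+\int_0^\varepsilon (F/y)'\,y\tilde D\,dy\le0.$$
The middle expression in (4) gives $\mathcal DV_3\le\frac{\varepsilon}{4t}V_3$ at $x=X$. Hence, at $x=X$, by (3),
$$mV-V_x\ \ge\ \Big(m-\frac2\varepsilon\Big)V-\frac\varepsilon{4t}V_3\ \ge\ \frac2\varepsilon V_2-\frac\varepsilon{4t}V_3.\tag5$$

*Comparison of $V_2$ and $V_3$.* For $0<y<\varepsilon$ we have $F(y)\ge(y/\varepsilon)F(\varepsilon)$. Concavity of $y\mapsto1-e^{-Xy/t}$ and the inequality $e^a\ge2a$ give
$$\frac{D(t,X,y)}{D(t,X,\varepsilon)}\ge\frac y\varepsilon\,e^{y(\varepsilon-y)/4t}\ge\frac{y^2(\varepsilon-y)}{2\varepsilon t}.$$
So at $x=X$,
$$\frac{V_2}{V_3}\ge\frac n{2\varepsilon^2t}\int_0^\varepsilon y^3(\varepsilon-y)\,dy=\frac{n\varepsilon^3}{40t}\ge\frac{\varepsilon^2}{5t}.$$
Since $2/5>1/4$, the right side of (5) is positive. ∎

## 6. Proof of parts (a) and (b)

We must show that $s''>0$ on $(0,\infty)$. Suppose that $s''(t_1)\le0$ for some $t_1>0$.

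### Step 1. An inflection point with a supporting tangent

By Lemma 2 and (K1), for every $C>0$ the function $s(t)+Ct$ attains a negative minimum over $[0,\infty)$ at some $t_*>0$. Since $Ct_*<\sup|s|$, we can choose $C$ so that $t_*<t_1$. We have $s''(t_*)\ge0$. Let $t_0$ be the first zero of $s''$ in $[t_*,t_1]$.

If $t_0=t_*$, minimality gives $s'''(t_0)=0$. Otherwise $s''>0$ on $[t_*,t_0)$. In both cases
$$s''(t_0)=0,\qquad s'''(t_0)\le0.\tag6$$

Put $c=-s'(t_0)\in(0,C]$, and let $\lambda(t)=s(t_0)-c(t-t_0)$ be the tangent line. By convexity, $\lambda\le s$ on $[t_*,t_0]$. For $t\le t_*$,
$$\lambda(t)\le s(t_*)+C(t_*-t)\le s(t),$$
and the middle expression is negative at $t=0$. Thus
$$\lambda\le s\ \text{ on }[0,t_0],\qquad \lambda(0)<0.\tag7$$

### Step 2. A solution whose boundary is the tangent line

Put $\tau=t-t_0$, $y=x-\lambda(t)$ and $\beta=b-c$. Define $\omega>\omega_1\ge0$ by
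$$\omega^2=\beta^2/4+k,\qquad \omega_1^2=\omega^2-c=(1+\beta/2)^2+\ell .$$
Let $\Theta=e^{-\beta y/2-\omega^2\tau}$. A function $\phi$ solves $\phi_t=L\phi$ if and only if $\phi/\Theta$ solves the heat equation in $(\tau,y)$. Define
$$Q(t,x)=c\,e^{-\beta y/2}\Big[\frac{\sinh\omega y}\omega-\kappa e^{\lambda(t)}\frac{\sinh\omega_1y}{\omega_1}\Big],\tag8$$
reading the last quotient as $y$ if $\omega_1=0$. Then
$$\frac Q\Theta=c\,e^{\omega^2\tau}\frac{\sinh\omega y}{\omega}-c\kappa e^{s(t_0)}e^{\omega_1^2\tau}\frac{\sinh\omega_1y}{\omega_1},$$
so $Q_t=LQ$. On $x=\lambda(t)$ we have $Q=0$ and $Q_x=c\,h(\lambda(t))$. These are the conditions (2), with $\lambda$ in place of $s$.

For $t\ge0$ and $y\ge0$,
$$Q\ge c\,(1-e^{\lambda(0)})\,e^{-\beta y/2}\,\frac{\sinh\omega y}\omega.\tag9$$

Let $H=y^5+20\tau y^3+60\tau^2y$, which solves $H_\tau=H_{yy}$. For $\delta>0$ set
$$\phi=Q-\delta\,\Theta H,\qquad z=w-\phi .$$
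The ratio $|H|/\sinh\omega y$ is bounded on $\{-t_0\le\tau\le0,\ y>0\}$. By (7) and (9), for all small $\delta$ we have $\phi\ge0$ on $\{0\le t\le t_0,\ x\ge s(t)\}$. Thus $\phi$ satisfies the standing assumptions of Lemma 4.

### Step 3. The pattern $(+,-,+)$ occurs

In the new coordinates the free boundary is $y=d(\tau):=s(t)-\lambda(t)$, and
$$d(\tau)=\tfrac16s'''(t_0)\tau^3+O(\tau^4).$$
By (2), $w/\Theta$ vanishes on this curve, and its $y$-derivative there is
$$J=e^{\beta d/2+\omega^2\tau}(c-d')\,h(\lambda+d).$$
Likewise $Q/\Theta$ vanishes on $y=0$, with $y$-derivative $J_0=e^{\omega^2\tau}c\,h(\lambda)$. Hence
$$J-J_0=\tfrac12a\tau^2+O(\tau^3),\qquad a:=-s'''(t_0)\,h(s(t_0)).$$
By (6), $a\ge0$.

Apply Lemma 3 to both functions. Their difference $Z=(w-Q)/\Theta$ satisfies
$$\partial_y^jZ(0,0)=0\quad(0\le j\le4),\qquad \partial_y^5Z(0,0)=a.$$
Also $\partial_\tau^i\partial_y^jZ=\partial_y^{2i+j}Z$. Fix $\xi>0$. For small $\zeta>0$, the point $(\tau,y)=(-\zeta^2,\xi\zeta)$ lies in $\mathcal C$, because $d(-\zeta^2)=O(\zeta^6)$. Taylor's formula, applied to a smooth extension of $Z$, gives $Z=aH/120+O(\zeta^6)$ at this point. Therefore
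$$\frac z\Theta=\Big(\frac a{120}+\delta\Big)\zeta^5\,(\xi^5-20\xi^3+60\xi)+O(\zeta^6).$$
At $\xi=1,3,5$ the polynomial equals $41,\,-117,\,925$. So for every $\delta>0$ and all small $\zeta$, the function $z(t_0-\zeta^2,\cdot)$ has the pattern $(+,-,+)$ at three points of $\mathcal C$ close to $s(t_0)$.

If $q\le r$, this contradicts Lemma 4(A). **This proves (a).**

### Step 4. The case $q>r$, $\Lambda\ge4$

Now $\kappa=1$ and $\omega_1>0$. We check the two hypotheses of Lemma 4(B) for small $\delta$.

*The Robin inequality.* For $y>0$ write
$$Q=c\,e^{-\beta y/2}\,\frac{\sinh\omega y}\omega\,\big(1-e^{\lambda(t)}\psi(y)\big),\qquad \psi(y)=\frac{\omega\sinh\omega_1y}{\omega_1\sinh\omega y}.$$
The function $\psi$ takes values in $(0,1)$. It is decreasing, since $\omega_1\coth\omega_1y<\omega\coth\omega y$. As $\omega>|\beta|/2$,
$$\frac{Q_x}Q\ge-\frac\beta2+\omega\coth\omega y>-\beta=\gamma+c.$$
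So $Q_x-\gamma Q$ has a positive minimum on $[0,t_0]\times\{X\}$, and $\phi_x\ge\gamma\phi$ there for small $\delta$. Lemma 5 now gives $z_x\le\gamma z$ on $(0,t_0]\times\{X\}$.

*The initial pattern.* On $[0,X]$ we have $z(0,\cdot)=f+\delta\,(\Theta H)|_{t=0}$, where
$$f(x)=e^x-1-Q(0,x).$$
By (8), $f$ is a linear combination of functions $e^{\alpha x}$, with coefficients of the following signs.

| exponent $\alpha$ | $-\frac\beta2-\omega$ | $-\frac\beta2-\omega_1$ and $0$ | $1$ | $-\frac\beta2+\omega_1$ | $-\frac\beta2+\omega$ |
|---|---|---|---|---|---|
| sign | $+$ | $-$ | $+$ | $+$ | $-$ |

The columns are in increasing order, because $\omega>|\beta|/2$ and $\omega>\omega_1>|1+\beta/2|$.

Descartes' rule for exponential sums [15, Part V] says that the number of real zeros, counted with multiplicity, is at most the number of sign changes of the coefficients. So $f$ has at most three real zeros. We have $f(x)\to+\infty$ as $x\to-\infty$, and $f(0)=-Q(0,0)<0$ by (7) and (9). Hence one zero is negative, and $f$ has at most two zeros in $[0,X]$, counted with multiplicity.

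Suppose $z(0,\cdot)$ had the pattern $(+,-,+)$ on $[0,X]$ along a sequence $\delta\downarrow0$. Since $z(0,0)<0$ for small $\delta$, it would have three distinct zeros in $[0,X]$. As $z(0,\cdot)\to f$ in $C^2[0,X]$, Rolle's theorem would give three zeros of $f$ in $[0,X]$, counted with multiplicity. This is impossible.

So Lemma 4(B) applies for small $\delta$, and it contradicts Step 3. **This proves (b).** ∎

## 7. Proof of part (c)

Here $0<\varepsilon\le\log2$. Put $\eta=k\varepsilon^2$ and $N=\log(1/\eta)$. Since $\Lambda=2k\sinh^2(\varepsilon/2)\ge\eta/2$, it suffices to prove non-convexity when $N$ exceeds an absolute constant. All estimates below are uniform in the other parameters. For $\eta\le1/2$,
$$0<-b\varepsilon=\varepsilon+k\varepsilon(e^\varepsilon-1)\le1+2\eta\le2.$$

Set $U(\tau,\xi)=\varepsilon^{-3}u(\varepsilon^2\tau,\varepsilon\xi)$ and $j(\xi)=(e^{\varepsilon\xi}-1)/\varepsilon$. Note that $\xi\le j(\xi)\le e^\xi-1$. With $\tilde Y_\rho=\xi+b\varepsilon\rho+\sqrt2B_\rho$, formula (1) becomes
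$$U(\tau,\xi)=\sup_{\theta\le\tau}\mathsf E\Big[\int_0^\theta e^{-\eta\rho}j(\tilde Y_\rho)\,d\rho+e^{N-\eta\theta}\,j(\tilde Y_\theta-1)^+\Big].\tag{10}$$
For $\xi<1$, the continuation region is $\{U>0\}$, and there
$$U_\tau=U_{\xi\xi}+b\varepsilon U_\xi-\eta U+j.\tag{11}$$
Let $\tau_1=1/(8N)$ and $\tau_2=3/N$.

*The boundary has moved far by time $\tau_2$.* Take $\xi=-1$ and $\theta=\tau_2$ in (10). This gives
$$U(\tau_2,-1)\ge e^{N-\eta\tau_2}\,\mathsf P\big(\sqrt2B_{\tau_2}\ge3+2\tau_2\big)-O(1/N)=e^{N/4+o(N)}-O(1/N).$$
So for large $N$,
$$s(\varepsilon^2\tau_2)<-\varepsilon.\tag{12}$$

*The boundary has barely moved by time $\tau_1$.* Let $Y^*=\sqrt2\max_{[0,\tau_1]}B$. The drift of $\tilde Y$ is negative. So for $\xi\le0$ and $\tau\le\tau_1$, (10) gives
$$U(\tau,\xi)\le\tau_1\mathsf Ee^{Y^*}+e^N\,\mathsf E\big[e^{Y^*};Y^*>1\big]=O(1/N)+e^{-N+o(N)}.\tag{13}$$

Put $\delta=1/100$, $I=[-3\delta,-\delta]$ and $\chi(\xi)=\delta(\xi+2\delta)^2/6$. On $I$ we have $j\le e^{-\delta}-1\le-\delta/2$, so
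$$\chi''+b\varepsilon\chi'-\eta\chi+j\le\frac\delta3+\frac{2\delta^2}3-\frac\delta2<0.\tag{14}$$
We have $U(0,\cdot)=0$ on $I$. By (13), for large $N$, $U\le\chi$ at the endpoints of $I$ for all $\tau\le\tau_1$. At a positive maximum of $U-\chi$ on $[0,\tau_1]\times I$ we would have $U>0$, so (11) would hold there. By (14), such a maximum is impossible. Hence $U(\tau_1,-2\delta)=0$, that is,
$$s(\varepsilon^2\tau_1)\ge-\varepsilon/50.\tag{15}$$

If $S_*$ were convex, then $1-e^{s}$ would be concave and would vanish at $0$. Since $\tau_1/\tau_2=1/24$, (12) and (15) would give
$$\frac\varepsilon{50}\ \ge\ 1-e^{s(\varepsilon^2\tau_1)}\ \ge\ \frac{1-e^{-\varepsilon}}{24}\ \ge\ \frac\varepsilon{48}.$$
This contradiction proves (c). ∎

## References

1. S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988), 79–96.
2. E. Bayraktar and H. Xing, Analysis of the optimal exercise boundary of American options for jump diffusions, *SIAM J. Math. Anal.* 41 (2009), 825–860.
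3. X. Chen and J. Chadam, A mathematical analysis of the optimal exercise boundary for American put options, *SIAM J. Math. Anal.* 38 (2007), 1613–1641.
4. X. Chen, J. Chadam, L. Jiang and W. Zheng, Convexity of the exercise boundary of the American put option on a zero dividend asset, *Math. Finance* 18 (2008), 185–197.
5. X. Chen, H. Cheng and J. Chadam, Nonconvexity of the optimal exercise boundary for an American put option on a dividend-paying asset, *Math. Finance* 23 (2013), 169–185.
6. H. Cheng, *Non-convexity of the optimal exercise boundary for an American put option on a dividend-paying asset*, PhD thesis, University of Pittsburgh, 2011.
7. J. Detemple, *American-Style Derivatives: Valuation and Computation*, Chapman & Hall/CRC, 2006.
8. E. Ekström, Convexity of the optimal stopping boundary for the American put option, *J. Math. Anal. Appl.* 299 (2004), 147–156.
9. A. Friedman and R. Jensen, Convexity of the free boundary in the Stefan problem and in the dam problem, *Arch. Rational Mech. Anal.* 67 (1977), 1–24.
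10. V. A. Galaktionov, *Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications*, Chapman & Hall/CRC, 2004.
11. S. D. Jacka, Optimal stopping and the American put, *Math. Finance* 1 (1991), 1–14.
12. H.-K. Liu, The convexity of the free boundary for the American put option, arXiv:1304.5337v7 (2017).
13. G. Peskir, On the American option problem, *Math. Finance* 15 (2005), 169–181.
14. G. Peskir, A probabilistic solution to the Stroock–Williams equation, *Ann. Probab.* 42 (2014), 2197–2206.
15. G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976.
16. D. W. Stroock and D. Williams, A simple PDE and Wiener–Hopf Riccati equations, *Comm. Pure Appl. Math.* 58 (2005), 1116–1148.
17. L.-C. Yeh, *Discussion of nonconvexity of early exercise boundary for an American put option by applying Kim's method*, Master's thesis, National Taiwan University, 2023.
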